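# On the digits and the prime factors of traces of simple geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b\ge 2$ be an integer. We prove that the $b$-ary expansion of a large Markov number contains no long repeated block. In particular, its number of non-zero digits tends to infinity. The same holds for the traces of simple closed geodesics on every hyperbolic surface of finite area with integral traces, and the greatest prime factor of such a trace is at least proportional to the length of the geodesic. These results follow from a new descent property of matrix products along interval exchanges, combined with the recent arithmetic Jacobian theorem of OpenAI.

## 1. Introduction

A *Markov number* is a coordinate of a solution in positive integers of
$$x^2+y^2+z^2=3xyz .$$
These numbers are very sparse: only $O((\log X)^2)$ of them are smaller than $X$ [18]. Can infinitely many of them be written with a bounded number of non-zero digits, or with digits following a simple pattern? A negative answer is expected. The Fibonacci numbers of odd index are Markov numbers, and Stewart [17] proved that their number of non-zero digits tends to infinity. His argument needs a fixed linear recurrence, whereas infinitely many recurrences are required to cover the Markov numbers. We know of no result on the digits of the whole sequence.

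The question belongs to a wider setting. Three times a Markov number is the trace of a simple closed geodesic on the modular torus [8, 15]. One may therefore ask about the digits, and also the prime factors, of the traces of simple closed geodesics on any surface with integral traces. For Markov numbers, Corvaja and Zannier [9] showed that the greatest prime factor of the product of two members of a triple tends to infinity, and Bourgain, Gamburd and Sarnak [6] showed that almost all Markov numbers are composite. We are not aware of analogous results for surfaces of arbitrary genus.

In December 2026, OpenAI [12, 13] released a proof of Vojta's conjecture. Inequalities of Vojta's type hold outside an exceptional subvariety, and this is a real obstacle here. An arbitrary infinite family of simple geodesics yields points of a character variety whose Zariski closure is unknown, and it may lie in any exceptional set.

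In the present paper, we settle the question on digits for all surfaces of finite area with integral traces (Theorems 1 and 2). We also show that the greatest prime factor of the trace tends to infinity (Theorem 3). We never determine the Zariski closure. Instead we show that, whatever it is, it has unramified covers on which our points have coordinates of very small height. This property alone has strong arithmetic consequences (Theorem 5).

All our theorems depend on one deep external result, the arithmetic Jacobian theorem underlying [12], which we quote as Theorem J. At present it is available as a preprint with a Lean formalization. We use the statement recorded by Baccetti [3], and we have not checked its proof.

The results are stated in Section 2. Section 3 contains the combinatorial material, and Section 4 the Diophantine criterion. Theorems 1 to 4 are proved in Section 5. Section 6 gives an application to continued fractions, and Section 7 discusses the limits of the method.

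## 2. Main results

We say that a block of digits is *repeated* in an expansion if it occurs at two different positions. The two occurrences may overlap.

**Theorem 1.** *Let $b\ge2$ be an integer and let $\varepsilon>0$. If $m$ is a sufficiently large Markov number, then no block of length at least $\varepsilon\log m$ is repeated in the $b$-ary expansion of $m$.*

A long run of equal digits contains a long repeated block. Hence the number of non-zero digits of $m$ tends to infinity with $m$, and so does its number of digit changes. For results in the same spirit on integers composed of fixed primes, see Bugeaud [7].

Let $X$ be a complete orientable hyperbolic surface of finite area. The *trace* of a closed geodesic $\gamma$ of length $\ell(\gamma)$ is $t(\gamma)=2\cosh(\ell(\gamma)/2)$. We call $X$ *integral* if all these traces are rational integers. Examples come from torsion-free subgroups of finite index in $\mathrm{PSL}_2(\mathbb Z)$, and compact examples from orders in indefinite quaternion algebras over $\mathbb Q$.

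**Theorem 2.** *Let $X$ be an integral surface, let $b\ge 2$ and let $\varepsilon>0$. For all but finitely many simple closed geodesics $\gamma$ on $X$, no block of length at least $\varepsilon\log t(\gamma)$ is repeated in the $b$-ary expansion of $t(\gamma)$.*

For a positive integer $z$, let $\operatorname{rad}z$ be the product of its distinct prime factors. For a finite set $S$ of primes, let $z_S$ be the largest divisor of $z$ composed of primes from $S$.

**Theorem 3.** *Let $X$ be an integral surface. There exists $c>0$ such that, for every simple closed geodesic $\gamma$ on $X$, we have $\operatorname{rad}t(\gamma)\ge t(\gamma)^c$, and $t(\gamma)$ has a prime factor greater than $c\,\ell(\gamma)$. Moreover, for every finite set $S$ of primes and every $\varepsilon>0$, we have $t(\gamma)_S\le t(\gamma)^\varepsilon$ with finitely many exceptions.*

Hyperbolic geometry plays only a small part in the proofs. In Section 3 we define the set $\mathcal M_N(r,\Sigma)$ of products of matrices from $\Sigma$ along a cycle of an exchange of at most $r$ intervals on $N$ points. Theorems 1 to 3 follow from a general statement on these products.

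**Theorem 4.** *Let $r\ge1$, let $\Sigma$ be a finite subset of $\mathrm{GL}_d(\mathbb Z)$, and let $f$ be a polynomial with rational coefficients in the entries of a $d\times d$ matrix. Let $b$, $S$ and $\varepsilon$ be as above. There exist $c>0$ and $N_0$ with the following property. If $N\ge N_0$, if $M\in\mathcal M_N(r,\Sigma)$, and if $z=|f(M)|$ is a positive integer, then:*

(i) *$z_S\le e^{\varepsilon N}$;*

(ii) *if $z\ge e^{\varepsilon N}$, then $\operatorname{rad}z\ge e^{cN}$;*

(iii) *no block of length at least $\varepsilon N$ is repeated in the $b$-ary expansion of $z$.*

No assumption is made on the group generated by $\Sigma$.

## 3. Interval exchanges and simple geodesics

*Discrete interval exchanges.* An *exchange of $r$ intervals on $N$ points* is a permutation $T$ of $\{1,\dots,N\}$, together with a partition of this set into $r$ intervals $I_\alpha$ on each of which $T$ is a translation. We call the indices $\alpha$ *letters*. Let $g:\{1,\dots,N\}\to\Sigma$ be constant on each $I_\alpha$. For a point $x$ of least period $q$, form the product
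$$g(x)\,g(Tx)\cdots g(T^{q-1}x).$$
The set of all such products, for exchanges of at most $r$ intervals, is $\mathcal M_N(r,\Sigma)$. After conjugating $T$ by a cyclic shift and replacing $r$ by $r+2$, we may always assume that $x=1$.

*Simple geodesics.* We use the classical coding of a simple curve by its crossings with a triangulation (compare [5]).

**Lemma 1.** *Let $X$ be an integral surface. There exist $r$, $C$ and a finite set $\Sigma\subset \mathrm{GL}_4(\mathbb Z)$ such that every simple closed geodesic $\gamma$ satisfies $2t(\gamma)=|\operatorname{Tr}M|$ for some $M\in\mathcal M_N(r,\Sigma)$ with*
$$C^{-1}\log t(\gamma)\le N\le C\log t(\gamma).$$

**Proof.** Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be the inverse image of the Fuchsian group of $X$. It contains a basis of $M_2(\mathbb R)$, and the trace pairing is integral on its $\mathbb Z$-span. This span is therefore a lattice of rank $4$. Left multiplication gives a homomorphism $\Gamma\to\mathrm{GL}_4(\mathbb Z)$ which doubles traces.

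Fix a geodesic triangulation of $X$ with $e$ edges. We take it ideal if $X$ has cusps. Otherwise, we choose its vertices off all closed geodesics. Consider the $N$ pairs formed by a point where $\gamma$ meets an edge and a direction of crossing at this point. Group the pairs by edge and direction, and order each group from left to right.

Let $T$ send a pair to the next one obtained by following $\gamma$ in the given direction. Since $\gamma$ is simple, the arcs entering a triangle through one side form at most two families of parallel arcs. Thus $T$ exchanges at most $4e$ intervals. Choosing a lift of each triangle attaches an element of $\Gamma$ to each edge and direction. The product along a cycle of $T$ has trace $\pm t(\gamma)$.

Simple closed geodesics stay in a fixed compact subset of $X$, so $N\ll\ell(\gamma)\ll\log t(\gamma)$. Conversely, a product of at most $N$ matrices from a finite set has entries of size $e^{O(N)}$. ∎

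*Rauzy induction.* We recall the algorithm of Rauzy [14], with its steps grouped as in Zorich [19]. At each stage, $T$ is the first return map of the original exchange to a set $\{1,\dots,N'\}$. Each letter $\alpha$ carries a word $w_\alpha$, which is the itinerary of the points of $I_\alpha$ until their first return. Initially $w_\alpha=\alpha$, and always $|w_\alpha|\le N$.

Let $\alpha$ and $\beta$ be the letters with $N'\in I_\alpha$ and $N'\in T(I_\beta)$. One step is as follows.

1. If $|I_\alpha|>|I_\beta|$, remove $T(I_\beta)$ and replace $w_\beta$ by $w_\beta w_\alpha$. We say that $\alpha$ *wins* and $\beta$ *loses*.
2. If $|I_\alpha|<|I_\beta|$, remove $I_\alpha$, give the name $I_\alpha$ to its preimage, and replace $w_\alpha$ by $w_\beta w_\alpha$. Here $\beta$ wins and $\alpha$ loses.
3. If $\alpha\ne\beta$ and $|I_\alpha|=|I_\beta|$, remove $I_\alpha$ and replace $w_\beta$ by $w_\beta w_\alpha$.
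4. If $\alpha=\beta$, remove $I_\alpha$, on which $T$ is the identity.

In the last two cases, the letter $\alpha$ takes no further part and keeps its word. The algorithm ends with a step of type 4, whose word is the itinerary of the cycle of the point $1$.

A maximal sequence of consecutive steps of type 1, or of type 2, is an *ordinary round*. A step of type 3 or 4 is a *terminal round*, and there are at most $r$ of these. We number all rounds consecutively.

During an ordinary round $j$, the winner and its word $v$ do not change. Put $\ell_j=|v|$. For type 1, the letters placed after the winner in the order of the images lose in cyclic succession. Each of their words is thus multiplied on the right by $v^{n_j}$ or $v^{n_j+1}$, for some integer $n_j\ge0$. For type 2, the same holds with the order of the intervals and with multiplication on the left. If round $j+1$ is also ordinary, its winner is one of these letters, and its first loser is the winner of round $j$.

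The next lemma expresses that lengths grow geometrically. Related estimates for curves on surfaces appear in [4, 10].

**Lemma 2.** *Let $\theta>0$.*

(a) *If rounds $j$ and $j+1$ are ordinary, then $\ell_{j+1}\ge n_j\ell_j$, and round $j$ lengthens each word by at most $\ell_j+\ell_{j+1}$.*

(b) *The ordinary rounds with $\ell_j\ge\theta$ form at most $2r+1$ runs of consecutive indices.*

(c) *At most $3r+1$ ordinary rounds satisfy $\theta\le\ell_j<2\theta$.*

**Proof.** Assertion (a) follows from the description above. That description also shows that, after round $j+1$, the word of the winner of round $j$ has length at least $\ell_j+\ell_{j+1}$. The length of a word passes a given threshold at most once. Hence at most $r$ pairs of consecutive ordinary rounds satisfy
$$\ell_j<\theta\le\ell_j+\ell_{j+1}.\tag{1}$$
A run in (b) begins at the first round, or just after a terminal round, or just after a round $j$ satisfying (1). This proves (b). A round counted in (c) either ends one of these runs or satisfies (1) with $2\theta$ in place of $\theta$. ∎

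## 4. A criterion for integers with the descent property

We shall argue by contradiction along sequences, and it is convenient to treat a sequence as a single number.

Fix positive integers $N_\nu\to\infty$ and a non-principal ultrafilter $\mathcal U$ on the indices $\nu$. Let $\mathbf Q$ and $\mathbf Z$ be the ultrapowers of $\mathbb Q$ and $\mathbb Z$. Absolute values, the logarithmic Weil height $h$, and sums over places are evaluated separately for each $\nu$. For a real sequence $a=(a_\nu)$, put
$$\langle a\rangle=\lim_{\mathcal U}\ a_\nu/N_\nu .$$
For $x\in\mathbf Q$, put $\hat h(x)=\langle h(x)\rangle$. The sets
$$F=\{x:\hat h(x)<\infty\},\qquad k=\{x:\hat h(x)=0\}$$
are fields. The usual bound for the height of a root of a polynomial shows that $k$ is algebraically closed in $F$.

For a fixed place $w$ of $\mathbb Q$, put $\lambda_w(x)=\langle\log|x|_w\rangle$. Then $e^{\lambda_w}$ is an ultrametric absolute value on $F$, even for $w=\infty$, and it is trivial on $k$. Let $\mathcal O$ be the $k$-algebra of elements of $F$ whose denominator lies in $k$. Every non-zero $x\in\mathcal O$ satisfies
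$$\lambda_\infty(x)=\hat h(x)\ge0,\qquad \lambda_p(x)\le0\quad\text{for every prime }p.\tag{2}$$

Let $\mathbf x=(x_i)$ be a finite tuple in $\mathbf Z\cap F$. We say that $\mathbf x$ satisfies *Condition* (D) if, for every $\delta>0$, there is a finite tuple $\mathbf y=(y_j)$ in $\mathbf Z$ such that:

(D1) $\sum_j\hat h(y_j)\le\delta$;

(D2) $k[\mathbf x]\subset k[\mathbf y]$;

(D3) in $\Omega^1_{k(\mathbf y)/k}$, each $dy_j$ is a linear combination of the $dx_i$ with coefficients in $k[\mathbf y]$.

By (D3), the field $k(\mathbf y)$ is algebraic over $k(\mathbf x)$. We write $\|\cdot\|$ for the distance to the nearest integer, and $a^+=\max(a,0)$.

**Theorem 5.** *Assume that $\mathbf x$ satisfies Condition* (D)*. Put $L=k(\mathbf x)$, and let $\overline L$ be the algebraic closure of $L$ in $F$.*

(i) *For every non-zero $z\in k[\mathbf x]\cap\mathbf Z$, there is a positive integer $D$, independent of $\nu$, such that*
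$$\Big\langle\sum_p(\operatorname{ord}_pz-D)^+\log p\Big\rangle=0 .$$
*Moreover, $\lambda_p$ vanishes on $\overline L^{\times}$ for every fixed prime $p$.*

(ii) *Let $b\ge2$ be a fixed integer. Let $u\ne v$ be elements of $F$ which are powers of $b$ with exponents in $\mathbf Z$. If $c\in L$ satisfies $\langle\log\|c(u-v)\|\rangle<0$, then there exists $a\in\mathcal O$ with*
$$a/v\in\overline L\qquad\text{and}\qquad\lambda_\infty(cv-a)<0 .$$

We first quote the theorem on which the proof rests. Let $\mathbf f=(f_1,\dots,f_t)$ be a tuple in $F^\times$. For a prime $p$, put $\pi_p(\mathbf f)=\log p$ if $p$ divides the numerator or the denominator of some $f_i$, and $\pi_p(\mathbf f)=0$ otherwise. Put also $\pi_\infty(\mathbf f)=0$ and
$$\rho(\mathbf f)=\Big\langle\sum_p\pi_p(\mathbf f)\Big\rangle,\qquad \operatorname{dlog}\mathbf f=\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_t}{f_t}.$$
We always have $\rho(\mathbf f)\le2\sum\hat h(f_i)$, and the factor $2$ can be omitted when the $f_i$ lie in $\mathbf Z$.

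**Theorem J.** *Let $E\subset F$ be a finitely generated extension of $\mathbb Q$. Let $\mathbf f_1,\dots,\mathbf f_m$ be transcendence bases of $E/\mathbb Q$, and let $\omega$ be a non-zero differential form of top degree of $E/\mathbb Q$. Write $\operatorname{dlog}\mathbf f_i=J_i\,\omega$. Then*
$$\Big\langle\sum_w\ \max_{1\le i\le m}\big(\log|J_i|_w-\pi_w(\mathbf f_i)\big)\Big\rangle\le0,\tag{3}$$
*where $w$ runs over all places of $\mathbb Q$.*

This is the arithmetic Jacobian theorem of [12, 13], as stated in [3, §2.1], for the number field $\mathbb Q$. It is formulated there for countably saturated models, and our ultrapower is such a model.

**Lemma 3.** *Theorem J remains true for finitely generated extensions $E\subset F$ of $k$, with transcendence bases and differentials taken over $k$.*

**Proof.** By the product formula, we may take $\omega=\operatorname{dlog}\mathbf f_1$. Choose a finitely generated field $k_0\subset k$ such that the minimal polynomials over $k(\mathbf f_1)$ of all components of the $\mathbf f_i$ are defined over $k_0(\mathbf f_1)$. Append a transcendence basis $\mathbf e$ of $k_0/\mathbb Q$ to every $\mathbf f_i$, and apply Theorem J to $k_0(\mathbf f_1,\dots,\mathbf f_m)$. The $J_i$ are unchanged, and $\rho(\mathbf e)=0$. ∎

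In particular, take $\omega=\operatorname{dlog}\mathbf f_0$ for a further basis $\mathbf f_0$, and add $\mathbf f_0$ to the family. We obtain
$$\Big\langle\sum_w\ \max_{i}\big(\log|J_i|_w-\pi_w(\mathbf f_i)\big)^+\Big\rangle\le\rho(\mathbf f_0).\tag{4}$$

**Proof of Theorem 5 (i).** We may assume that $z\notin k$. Then $L/k$ has transcendence degree $t\ge1$.

Let $\mathbf x_I$ be any transcendence basis extracted from $\mathbf x$. Take a polynomial equation for $z$ over $k[\mathbf x_I]$ with non-zero constant term. This constant term is $G_0(\mathbf x_I)$ for a non-zero polynomial $G_0$ over $k$, and it belongs to $z\,k[\mathbf x]$. Choose non-zero polynomials $G_1,\dots,G_e$, each a partial derivative of the previous one, with $G_e$ constant. Here $e=e_I\ge 0$. Put $g_{I,i}=G_i(\mathbf x_I)$.

For $i<e_I$, let $\mathbf f_{I,i}$ be obtained from $\mathbf x_I$ by putting $g_{I,i}$ in place of the variable with respect to which $G_i$ was differentiated. This is a transcendence basis, and
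$$\operatorname{dlog}\mathbf f_{I,i}=\frac{g_{I,i+1}}{g_{I,i}}\cdot\frac{d\mathbf x_I}{X_{I,i}} .$$
Here $d\mathbf x_I$ is the exterior product of the differentials of $\mathbf x_I$, and $X_{I,i}\in\mathbf Z$ is the product of the remaining variables. Let $D\ge1$ be an upper bound for all the $e_I$.

Now let $\delta>0$ and take $\mathbf y$ as in Condition (D). Extract a transcendence basis $\mathbf y_0$ from $\mathbf y$, and let $Y$ be the product of its components. Put $\eta_I=d\mathbf x_I/d\mathbf y_0$. By (D3), we have
$$\sum_I c_I\eta_I=1\qquad\text{with }c_I\in k[\mathbf y].\tag{5}$$
With respect to $\operatorname{dlog}\mathbf y_0$, the Jacobians are
$$J_{I,i}=\frac{g_{I,i+1}}{g_{I,i}}\cdot\frac{\eta_I\,Y}{X_{I,i}} .$$
Choose a non-zero $\Delta\in k\cap\mathbf Z$ such that $\Delta c_I$, $\Delta g_{I,0}/z$ and $\Delta/g_{I,e_I}$ lie in $\mathbf Z$ for all $I$.

The following holds for $\mathcal U$-almost all $\nu$ and every prime $p$. By (5), some $I$ satisfies $|\eta_I|_p\ge|\Delta|_p$. For this $I$,
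$$\prod_{i<e_I}\Big|\frac{g_{I,i+1}}{g_{I,i}}\Big|_p\ge\frac{|\Delta|_p^2}{|z|_p}.$$
If the right-hand side exceeds $1$, one of the factors is at least its $D$-th root. Consequently,
$$\max_{I,i}\big(\log|J_{I,i}|_p-\pi_p(\mathbf f_{I,i})\big)^+\ge\Big(\frac{\operatorname{ord}_pz}{D}-1\Big)^+\log p-\operatorname{ord}_p(\Delta^3Y)\log p .$$
This also holds when $|\Delta|_p^2\le|z|_p$, since its right-hand side is then at most $0$. Summing over $p$ and applying (4), we get
$$\frac1D\Big\langle\sum_p(\operatorname{ord}_pz-D)^+\log p\Big\rangle\le\rho(\mathbf y_0)+\hat h(Y)\le2\delta .$$
Since $D$ does not depend on $\delta$, the first assertion follows.

For a fixed prime $p$, it gives $\lambda_p(z)=0$. Every element of $L^\times$ is a quotient of two such elements $z$. Finally, an ultrametric absolute value which is trivial on $L$ is trivial on every algebraic extension of $L$. ∎

**Proof of Theorem 5 (ii).** Put $\zeta=c(u-v)$, and let $A\in\mathbf Z\cap F$ be a nearest integer to $\zeta$. Thus $\lambda_\infty(A-\zeta)<0$. Let $E$ be the algebraic closure of $L(u,v)$ in $F$.

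*First step: $A$ lies in $E$.* Suppose not. Take $\mathbf y$ as in Condition (D), and extract from $(\mathbf y,u,v)$ a transcendence basis $\mathbf y_1$ of $E/k$. We have $\rho(\mathbf y_1)\le\delta$. Apply Lemma 3 to the bases $(\mathbf y_1,A)$ and $(\mathbf y_1,A-\zeta)$, with $\omega=\operatorname{dlog}\mathbf y_1\wedge dA$. The Jacobians are $1/A$ and $1/(A-\zeta)$.

At a prime $p$, the first basis contributes at least $-\pi_p(\mathbf y_1)$ to (3), because $A$ is an integer. At infinity, the second contributes $-\log|A-\zeta|$. Hence $-\lambda_\infty(A-\zeta)\le\delta$, which is false for small $\delta$.

*Second step: derivations of $E$.* Fix a prime $p$ dividing $b$. Choose a subtuple $\mathbf e=(e_i)$ of $(u,v)$, possibly empty, such that the $\lambda_p(e_i)$ form a basis of $\mathbb Q\lambda_p(u)+\mathbb Q\lambda_p(v)$. Distinct monomials in $\mathbf e$ have distinct values under $\lambda_p$. By (i), the $e_i$ are therefore algebraically independent over $L$.

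A power of $b$ on which $\lambda_p$ vanishes lies in $k$. Hence suitable positive powers of $u$ and $v$ are Laurent monomials in $\mathbf e$ with coefficients in $k$. It follows that $\mathbf e$ is a transcendence basis of $E/L$.

Let $\partial_i=e_i\,\partial/\partial e_i$ be the corresponding derivations of $E$ over $L$. Their common kernel is $\overline L$. Moreover,
$$\partial_iu=\alpha_iu,\qquad\partial_iv=\beta_iv,\qquad\alpha_i,\beta_i\in\mathbb Q,$$
and if $\alpha_i=\beta_i$ for all $i$, then $u/v\in k$. We claim that
$$\lambda_\infty(\partial_ig)\le\lambda_\infty(g)\quad(g\in E),\qquad\partial_i(\mathcal O\cap E)\subset\mathcal O.\tag{6}$$

We compare two bases, as in [3, Lemma 2.2]. We may assume that $\partial_ig\neq0$. Take $\mathbf y$ as in Condition (D), and extract from it a transcendence basis $\mathbf y_0$ of $k(\mathbf y)/k$. Its components lie in $\overline L$, so $\partial_i$ kills them. Put $\mathbf f_0=(\mathbf y_0,\mathbf e)$, and obtain $\mathbf f_1$ by replacing $e_i$ with $g$. The Jacobian is $\partial_ig/g$. Since $\pi_w(\mathbf f_1)\le\pi_w(\mathbf f_0)+\pi_w(g)$ and $\rho(\mathbf f_0)\le\delta$, inequality (4) gives
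$$\Big\langle\sum_w\big(\log|\partial_ig/g|_w-\pi_w(g)\big)^+\Big\rangle\le2\delta .$$
The left-hand side does not depend on $\delta$, so it vanishes. The term $w=\infty$ gives the first part of (6). If $g\in\mathbf Z$, then $\log|g|_w\le-\pi_w(g)$ at every finite place $w$. The finite places then show that $\partial_ig\in\mathcal O$. As $\partial_i$ is $k$-linear, (6) is proved.

*Third step: construction of $a$.* If $u/v\in k$, put $a=A/(u/v-1)$. Otherwise, choose $i$ with $\alpha_i\ne\beta_i$ and put
$$a=\frac{\partial_iA-\alpha_iA}{\alpha_i-\beta_i}.$$
In both cases, the same operation applied to $\zeta$ gives $cv$. By (6), we have $a\in\mathcal O\cap E$ and $\lambda_\infty(a-cv)<0$.

For every $i$, the element
$$(\partial_i-\beta_i)a=(\partial_i-\beta_i)(a-cv)$$
lies in $\mathcal O$ and has negative $\lambda_\infty$. By (2), it is zero. Thus every $\partial_i$ kills $a/v$, and $a/v\in\overline L$. ∎

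## 5. Proofs of Theorems 1 to 4

We keep the notation of Section 4. The main point is that products along interval exchanges have the descent property.

**Lemma 4.** *Let $M=(M_\nu)$ with $M_\nu\in\mathcal M_{N_\nu}(r,\Sigma)$. Then the entries of $M$ lie in $k[\mathbf x]$ for some tuple $\mathbf x$ satisfying Condition* (D).

**Proof.** We may assume that the cycles start at the point $1$. We may also assume that the letters and their matrices do not depend on $\nu$. Each word defines a matrix of determinant $\pm1$. A word of length $\ell$ gives entries of height $O(\ell)$.

Run Rauzy induction for each $\nu$. From now on, a *round* is a sequence of rounds, one for each $\nu$, taken modulo $\mathcal U$. Two rounds are *near* if their indices differ by a constant.

*Cutting the induction into segments.* Call an ordinary round $j$ *heavy* if $\langle\ell_j\rangle>0$. By Lemma 2 (c), for each $\theta>0$, the number of rounds with $\ell_j\ge\theta N$ is bounded independently of $\nu$. Lemma 2 (b) then shows that the heavy rounds fall into at most $2r+1$ classes of mutually near rounds.

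Each class has a last heavy round. Otherwise, one letter would win an infinite increasing sequence of heavy rounds. Its word never gets shorter, so all these rounds would satisfy $\ell_j\ge\theta N$ with the same $\theta>0$, which is impossible.

Cut the induction after the last heavy round of each class, and after each terminal round. This gives at most $3r+1$ *segments*.

Call an ordinary round $j$ a *long twist* if $\lim_{\mathcal U}n_j=\infty$ and $\langle n_j\ell_j\rangle>0$. Since $n_j\ell_j\le N$, a long twist has $\langle\ell_j\rangle=0$. Hence the matrix $V_j$ of its winner has entries in $k$. By Lemma 2 (a), the next round is terminal, or begins a run of Lemma 2 (b) with threshold $\theta N$ for all small $\theta>0$. So there are at most $3r+1$ long twists. We call the corresponding powers $V_j^{n_j}$ the *twist matrices*.

*The tuple $\mathbf x$.* At any moment of a segment, the matrix of the word $w_\alpha$ has the form
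$$P_\alpha W_\alpha Q_\alpha .$$
Here $W_\alpha$ is its value at the beginning of the segment. The matrices $P_\alpha$ and $Q_\alpha$ are those of the words added since then on the left and on the right.

Let $\mathbf x$ consist of the entries of the twist matrices, together with the entries of all the $P_\alpha$ and $Q_\alpha$ at the end of each segment. The $W_\alpha$ of the first segment are constant. By induction, the $W_\alpha$ of every segment have entries in $k[\mathbf x]$, and so does $M$.

*Undoing finitely many rounds.* Let $\theta>0$. Let $\mathcal E$ be the finite set consisting of the terminal rounds, the ordinary rounds with $\ell_j\ge\theta N$, and the predecessors of both. By the choice of the cuts, there is a constant $K$ such that each round of $\mathcal E$ is among the last $K$ rounds of its segment.

In each segment, consider the moment just before its last $K$ rounds, or its beginning if it has fewer rounds. Let $\mathbf y'$ consist of the entries of the $P_\alpha$ and $Q_\alpha$ at these moments. The corresponding words are built only from rounds outside $\mathcal E$. By Lemma 2 (a) and (c), each of them has length at most
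$$\sum_{j\notin\mathcal E}(\ell_j+\ell_{j+1})\le2\sum_{\ell_j<\theta N}\ell_j\le4(3r+1)\theta N .$$
The sum of the values of $\hat h$ on $\mathbf y'$ is thus $O(\theta)$, with a constant depending only on $r$ and $\Sigma$.

Consider one of the last $K$ rounds of a segment. Unless it is of type 4 and changes nothing, it multiplies some of the $P_\beta$ or $Q_\beta$ by powers of a matrix $V=P_\alpha W_\alpha Q_\alpha$. It leaves $P_\alpha$ and $Q_\alpha$ unchanged. Each of these powers has a constant exponent, or has entries in $k$, or is a twist matrix possibly multiplied by $V$. The inverses of all these matrices are polynomials in their entries.

Hence such a round does not change the $k$-algebra generated by the entries of the twist matrices, the $W_\beta$, and the current $P_\beta$ and $Q_\beta$. By induction on the segments,
$$k[\mathbf x]=k[\mathbf y',\ \text{entries of the twist matrices}].\tag{7}$$

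*Dividing the long twists.* Let $m$ be a fixed positive integer. For a twist matrix $Z=V^{n}$, write $n=mn'+s$ with $0\le s<m$, and put $Z'=V^{n'}$. Then $Z=Z'^{\,m}V^s$, and the entries of $Z'$ satisfy $\hat h=O(1/m)$.

By the Cayley–Hamilton theorem, $Z'$ is a linear combination of a $k$-basis of $k[V]$. The coefficients are $k$-linear forms in the entries of $Z'$. Since $dV=0$, the matrix of differentials $dZ'$ commutes with $V$ and $Z'$. Therefore
$$dZ'=\frac1m\,V^{-s}Z'^{\,1-m}\,dZ.\tag{8}$$

Let $\mathbf y$ consist of $\mathbf y'$ and the entries of all the matrices $Z'$. Condition (D2) follows from (7), and (D3) follows from (7) and (8). Condition (D1) holds when $\theta$ is small and $m$ is large. ∎

**Proof of Theorem 4.** If one of the assertions fails, we obtain a sequence of counterexamples $z=(z_\nu)$ with $N_\nu\to\infty$. In case (ii), we choose it with $\operatorname{rad}z_\nu<e^{N_\nu/\nu}$. By Lemma 4, Theorem 5 applies to $z$.

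(i) We have $\langle\log z_S\rangle=-\sum_{p\in S}\lambda_p(z)=0$, whereas $z_S>e^{\varepsilon N}$.

(ii) Theorem 5 (i) gives $\langle\log z\rangle\le D\,\langle\log\operatorname{rad}z\rangle=0$, whereas $z\ge e^{\varepsilon N}$.

(iii) As in [11] and [1], a repetition produces a number very close to an integer. Suppose that a block of length $\ell\ge\varepsilon N$ occurs twice, with leading digits of weights $b^{i-1}$ and $b^{j-1}$. Then $\ell\le i<j$ and $z\ge b^{j-1}$. The fractional parts of $zb^{-i}$ and $zb^{-j}$ have the same first $\ell$ digits, so
$$\|z(b^{-i}-b^{-j})\|\le b^{-\varepsilon N}.$$
Apply Theorem 5 (ii) with $c=z$, $u=b^{-i}$ and $v=b^{-j}$. Let $p$ be a prime dividing $b$. If $a\ne0$, then $\lambda_p(a/v)=0$ by Theorem 5 (i). This gives $\lambda_p(a)=\lambda_p(v)>0$, contrary to (2). Thus $a=0$ and $\lambda_\infty(zb^{-j})<0$, which contradicts $z\ge b^{j-1}$. ∎

**Proof of Theorems 2 and 3.** Combine Lemma 1 with Theorem 4 for $f=\frac12\operatorname{Tr}$. Only finitely many closed geodesics have trace below a given bound. Assertion (iii) gives Theorem 2, and assertion (i) gives the bound for $t(\gamma)_S$.

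Assertion (ii) gives $\operatorname{rad}t(\gamma)\ge t(\gamma)^c$ for long geodesics. Since $t(\gamma)\ge3$, this holds for all of them after decreasing $c$. If $P$ is the greatest prime factor of $t(\gamma)$, then $\operatorname{rad}t(\gamma)\le4^P$. Hence $P\gg\log t(\gamma)\ge\ell(\gamma)/2$. ∎

**Proof of Theorem 1.** The modular torus is the quotient of the upper half-plane by the commutator subgroup of $\mathrm{PSL}_2(\mathbb Z)$. It is integral, and every Markov number equals $t(\gamma)/3$ for a simple closed geodesic $\gamma$ on it [8, 15]. Apply Lemma 1 and Theorem 4 (iii) with $f=\frac16\operatorname{Tr}$. ∎

## 6. Digits of continued fractions

The criterion also applies to real numbers. Let $T$ be a bijection of $[0,1)$ which is a translation on each interval of a finite partition. Let $\varphi$ be a function with positive integer values which is constant on these intervals, and let $x$ be a point with infinite orbit. Put
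$$\xi=[0;a_1,a_2,\dots],\qquad a_n=\varphi(T^{n-1}x).$$

**Theorem 6.** *Let $b\ge2$ and $0<\varepsilon<1$. For all large $n$, no block of length at least $\varepsilon n$ is repeated among the first $n$ digits of $\xi$ in base $b$. In particular, the number $p(n)$ of distinct blocks of length $n$ in this expansion satisfies $p(n)/n\to\infty$.*

**Proof.** Suppose that $T$ exchanges $r$ intervals. Put $x_i=T^ix$, and number the points $x_0,\dots,x_{N-1}$ in increasing order. Consider the cycle $x_0\mapsto x_1\mapsto\dots\mapsto x_{N-1}\mapsto x_0$. Two neighbouring points in the same interval of $T$, both different from $x_{N-1}$, have neighbouring images unless $x_0$ lies between these images. The cycle is thus an exchange of at most $r+3$ intervals. It follows that
$$\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_N\end{pmatrix}=\begin{pmatrix}p_{N-1}&p_N\\q_{N-1}&q_N\end{pmatrix}$$
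belongs to $\mathcal M_N(r+3,\Sigma)$ for a fixed finite set $\Sigma$. Here $p_N/q_N$ is the $N$-th convergent of $\xi$, and $|\xi-p_N/q_N|\le2^{1-N}$.

If the first assertion fails, then for infinitely many $n$ there are $0\le i<j\le n$ with $\|\xi(b^j-b^i)\|\le b^{-\varepsilon n}$. Fix an integer $K$ with $2^K\ge b^2$. Put $N=Kn$ and $c=p_N/q_N$. Then
$$\|c(b^j-b^i)\|\le3b^{-\varepsilon n}.$$

By Lemma 4, we may apply Theorem 5 (ii) along this sequence, with $u=b^j$ and $v=b^i$. The element $a'=a/v$ lies in $\overline L$ and satisfies $\lambda_\infty(c-a')<0$. Since $\lambda_\infty(c)=0$, we have $\lambda_\infty(a')=0$. Since $a\in\mathcal O$ and $\lambda_p(a')=0$ for the primes dividing $b$, we have $a'\in\mathcal O$. By (2), $\hat h(a')=0$.

Thus there is $\eta>0$ such that $\xi$ lies within $e^{-\eta N}$ of rational numbers with denominator $e^{o(N)}$. This is impossible, because the partial quotients of $\xi$ are bounded.

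For the second assertion, fix an integer $m\ge2$. For large $n$, the blocks of length $n$ within the first $mn$ digits are distinct, so $p(n)\ge(m-1)n$. ∎

## 7. Concluding remarks

The restriction to simple geodesics is necessary. The modular torus is covered by the surface attached to the principal congruence subgroup of level $6$, so every integer $36n+2$ with $n\ge1$ is the trace of a closed geodesic on it. Infinitely many of these integers have only three non-zero decimal digits.

Interval exchanges cannot be replaced by arbitrary words of linear complexity. The number $\sum_{n\ge0}3^{-2^n}$ has an automatic sequence of partial quotients, and infinitely many of its convergents have a power of $3$ as denominator [16, 2]. The analogues of Theorem 4 (i) and Theorem 6 both fail for it. What we use, beyond low complexity, is that the steps of Rauzy induction can be undone. This is the source of (D3).

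Our results remain far from what one expects. They give no rate of growth for the number of non-zero digits of a Markov number $m$, which should be proportional to $\log m$. Nor do they give a value for the constant $c$ in Theorem 3, since the integer $D$ of Theorem 5 depends on a variety that we do not identify.
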